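# Lifting obstructions in tropical hypersurfaces: all dimensions, and non-planar curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogart and Katz found a local obstruction to lifting a planar tropical curve in a unimodular surface in 3-space. We extend it to k-dimensional subvarieties of hypersurfaces in n-space. At a unimodular vertex their dichotomy holds for n ≤ max(2k+1, 3k−2), and this bound is sharp. The key is a sharp lower bound on the number of terms of a product of two polynomials. For curves in 3-space we also prove an obstruction that needs no planarity. Its equality cases answer a question of Brugallé and Shaw: irreducible curves of degree d in a plane can have tropical self-intersection −d/3, and this is asymptotically optimal.

## 1. Introduction

We work over a valued field whose residue field $\Bbbk$ is algebraically closed of characteristic 0. Tropicalizations carry their weights.

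### Known results

Bogart and Katz [BK, Theorem 1.3] consider a liftable tropical curve in a unimodular tropical surface in $\mathbb R^3$. They assume that its star $\Gamma$, at a vertex or edge point of the surface, spans a plane $U$. Their conclusion is that either $\Gamma$ is a multiple of the local stable intersection $S$ of the surface with $U$, or $S$ has a classical line as a summand.

Brugallé and Shaw [BS] completed this to a classification of the planar fans that lift to irreducible curves. For general fans they gave obstructions from intersection numbers, adjunction and the Hessian. They asked whether an irreducible curve in a plane in $(\mathbb C^*)^3$ can have tropical self-intersection at most $-2$ [BS, Question 1.6]. I know of no answer in the literature.

Gathmann, Schmitz and Winstel [GSW] gave further obstructions and an algorithm deciding whether a given fan curve lifts in a plane. Birkmeyer and Gathmann [BG] extended the algorithm to non-constant coefficients. All these results concern curves in surfaces.

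### New results in all dimensions

Let $\Phi$ be a Laurent polynomial in $n$ variables. Let $X\subset V(\Phi)$ have pure dimension $k\ge1$, and let $w\in\operatorname{Trop}X$. Put
$$\Sigma=\operatorname{Star}_w\operatorname{Trop}V(\Phi),\qquad \Gamma=\operatorname{Star}_w\operatorname{Trop}X .$$
Assume that $\Gamma$ lies in a rational subspace $U$ of dimension $k+1$ that meets $\Sigma$ properly, so $\dim(U\cap\Sigma)=k$. Remark 5 treats the improper case in the setting of [BK].

Then $S=\Sigma\cap_{\rm st}U$ is a tropical hypersurface in $U$. The *rank* of a fan tropical hypersurface is the dimension of its dual polytope. Rank 0 means the zero cycle, and rank 1 means a multiple of a classical $k$-plane.

**Theorem A.**

1. Let $\operatorname{in}_w\Phi$ have $N$ terms and let $S$ have rank $D$. Suppose $e\ge1$ and $N<(e+1)(D+1-e)$. Then $\Gamma=\sum\Gamma_i$, where each $\Gamma_i$ is a nonzero summand of $S$ and one of $\Gamma_i$, $S-\Gamma_i$ has rank less than $e$.

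Suppose now that $w$ is a vertex of $\operatorname{Trop}V(\Phi)$ dual to a unimodular simplex.

2. If $n\le 2k$, then $\Gamma$ is an integral multiple of $S$.
3. If $n\le\max(2k+1,\,3k-2)$, then the conclusion of (1) holds with $e=2$. In particular, either $\Gamma$ is an integral multiple of $S$, or $S$ has a classical $k$-plane of weight 1 as a summand.

The bounds are sharp: in (1) for every $e\le D/2$, and in (2) and (3) for every $k$.

Part (1) does not assume unimodularity. The Bogart–Katz dichotomy is part (3) with $(k,n)=(1,3)$ at vertices, and follows from part (1) with $N=3$ on edges. Part (2) solves the local lifting problem in its range, since every positive multiple of $S$ lifts in $V(\operatorname{in}_w\Phi)$.

Write $|f|$ for the number of terms of a nonzero Laurent polynomial $f$, and $\dim f$ for the dimension of its Newton polytope $P(f)$. Theorem A rests on the following inequality.

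**Theorem B.** Let $f=gh$ over $\Bbbk$, let $D=\dim f$, and let $0\le e\le\min(\dim g,\dim h)$. Then
$$|f|\ge(e+1)(D+1-e).$$

For $e\le D/2$ equality holds for
$$(1+x_1+\dots+x_e)(1+x_{e+1}+\dots+x_D).\tag{1}$$
If both factors have dimension at least $D/2$, we get $|f|\ge\lfloor (D+2)^2/4\rfloor$. This is attained by $\ell_1^2-\ell_2^2$, where $\ell_1,\ell_2$ are the sums of two nearly equal halves of a set of $D+1$ variables.

The case $e=1$ goes back to Schinzel [Sch], and reducible quadrinomials were classified by Fried and Schinzel [FS]. We use neither result. Theorem B is an analogue of Freiman's lemma on sumsets in which cancellation is allowed.

### New results for non-planar curves

At a vertex, a unimodular surface in 3-space degenerates to the plane $H=\{x_0+x_1+x_2+x_3=0\}$ in the torus of $\mathbb P^3$. So the star of a liftable curve at that vertex must lift in $H$. By the Lefschetz principle we take $\Bbbk=\mathbb C$ here.

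Record a fan curve $\Gamma\subset\operatorname{Trop}H$ as a list of vectors $u\in\mathbb Z^4_{\ge0}$. Each is the weight of a ray times its primitive direction, normalized to have minimum coordinate 0. Each has at most two nonzero coordinates, and their sum is $(d,d,d,d)$, where $d$ is the degree. Shaw's self-intersection number (see [BS, §3], [GSW, §2]) is
$$\Gamma^2=d^2-\sum_{i<j}\sum_{u,u'}\min(u_iu'_j,\,u_ju'_i),\tag{2}$$
where the inner sum runs over ordered pairs.

Put $\varphi(a,b)=2c-c^2/b$ if $c=\min(a,b)>0$, and $\varphi(a,b)=0$ otherwise. Define
$$\eta(\Gamma)=\sum_u\Big(|u_0-u_1|+\tfrac12|u_2-u_3|-\varphi(u_3,u_2-u_3)-\varphi(u_0-u_1,u_1)-\varphi(u_1,u_3)\Big).$$
On $H$ put $x=(x_0+x_1)/x_1$ and $\lambda=-x_2/x_3$. A *torsion curve* is an irreducible curve in $H$ on which $\lambda$ is nonconstant and $x$ is the abscissa of a torsion point of $y^2=x(x-1)(x-\lambda)$.

**Theorem C.** If $\Gamma$ lifts to a curve in $H$, possibly reducible or nonreduced, then $\eta(\Gamma)\ge0$. Equality holds exactly when every component of the lift is a torsion curve or the line $x_0+x_1=0$.

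By symmetry the inequality also holds after any permutation of the four coordinates.

**Theorem D.** For each odd prime $\ell$ there is an irreducible reduced curve in $H$ whose tropicalization $\Gamma_\ell$ has degree $d=3(\ell^2-1)/4$ and $\Gamma_\ell^2=-d/3$. Conversely, every irreducible reduced curve of degree $d$ in $H$ satisfies
$$\Gamma^2\ge-\frac d3-\frac76\sqrt d .$$

So the Brugallé–Shaw question has a positive answer, and the self-intersections are unbounded below. The smallest of our examples has $d=6$, $\Gamma_3^2=-2$, and vectors
$$(0,0,5,2),\ (0,0,1,0),\ (5,3,0,0),\ (1,1,0,0),\ (0,1,0,3),\ (0,1,0,1).$$

## 2. Proof of Theorem B

We may assume that $\Bbbk$ is uncountable. Let $T$ be a torus with character lattice $M$. For $f=\sum c_mx^m$, let $L_f\subset M_\Bbbk$ be the span of the differences of its exponents. For $\nu\in M^\vee$, let $\theta_\nu$ be the derivation $x^m\mapsto\langle\nu,m\rangle x^m$.

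If $f=gh$ and $G$ is a face of $P(f)$, then $f_G=g_Gh_G$, where the subscripts denote the corresponding initial forms. Repeated factors and common factors are always understood to be non-monomial.

For $m\in M$ put $\tilde m=(1,m)\in\Bbbk\oplus M_\Bbbk$. For a finite set $A\subset M$ put
$$R(A)=\operatorname{span}\{\tilde m^2:m\in A\}\subset\operatorname{Sym}^2(\Bbbk\oplus M_\Bbbk),\qquad\rho(A)=\dim R(A).$$
Dually, $\rho(A)$ is the dimension of the space of functions on $A$ given by polynomials of degree at most 2. Clearly $\dim\operatorname{conv}A+1\le\rho(A)\le|A|$. We shall prove Theorem B with $\rho(\operatorname{Supp}f)$ in place of $|f|$.

For a rational subspace $L$, let $\pi:M\to M/(M\cap L)$ be the projection. Then
$$\rho(A)=\rho(\pi A)+\kappa_L(A),\qquad \kappa_L(A):=\dim\big(R(A)\cap L\cdot(\Bbbk\oplus M_\Bbbk)\big).\tag{3}$$
The number $\kappa_L(A)$ can only increase when $A$ is enlarged.

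Let $\bar f$ denote the restriction of $f$ to a general coset of the subtorus with character lattice $M/(M\cap L)$. Its support is $\pi(\operatorname{Supp}f)$, and $\overline{gh}=\bar g\bar h$.

The first lemma is a form of the known dominance of the logarithmic Gauss map.

**Lemma 1.** Let $g=\sum c_mx^m$ be irreducible. For $z\in V(g)$ put $dg(z)=\sum c_mz^m\,m\in L_g$. As $z$ ranges over any dense open subset of $V(g)$, the squares $dg(z)^2$ span $\operatorname{Sym}^2L_g$.

*Proof.* After splitting off a torus factor, we may assume $L_g=M_\Bbbk$. For $\nu\ne0$, the polynomial $g$ does not divide $\theta_\nu g$. Otherwise, comparing Newton polytopes, $\theta_\nu g$ would be a scalar multiple of $g$, and $\nu$ would be constant on $\operatorname{Supp}g$.

Since $\Bbbk$ is uncountable, there is therefore $z\in V(g)$ such that $\xi=dg(z)$ satisfies $\langle\nu,\xi\rangle\neq0$ for all nonzero $\nu\in M^\vee$.

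Consider the map $[dg]$ from the smooth locus of $V(g)$ to $\mathbb P(M_\Bbbk)$. Suppose its fibre over $[\xi]$ contains a curve. The form $\sum\xi_i\,dx_i/x_i$ vanishes on that curve. The curve has a puncture with valuation vector $\nu\neq0$, where the form has residue $\langle\nu,\xi\rangle\ne0$. This is impossible, so the fibre is finite.

Source and target have equal dimension, so the map is dominant. Hence the image of a dense open set lies on no quadric. ∎

**Lemma 2.** Let $\psi\neq0$ have support $B$ and dimension $D'$, and put $W=\operatorname{span}\{\tilde m:m\in B\}$. Let $g$ divide $\psi$, and put $L=L_g$ and $j=\dim g$.

(a) We have $\kappa_L(B)\ge j(D'+1-j)$ and $\rho(B)\ge(j+1)(D'+1-j)$.

(b) If $g$ is irreducible and $g^2\mid\psi$, then $L\cdot W\subset R(B)$. In particular, $\kappa_{L'}(B)\ge D'+1$ for every rational line $L'\subset L$.

*Proof.* (a) Split $\psi$ into slices according to the cosets of $L$. Each slice is divisible by $g$, so the support of each nonzero slice affinely spans its coset.

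Fix $m_0\in B$. Any $v\in L$ can be written as $\sum\alpha_m(m-m_0)$, with $m$ running over the slice containing $m_0$. Then
$$\sum\alpha_m(\tilde m^2-\tilde m_0^2)\equiv2\tilde m_0v\pmod{\operatorname{Sym}^2L}.$$
So $R(B)\cap L\cdot W$ surjects onto $L\cdot W/\operatorname{Sym}^2L\cong L\otimes(W/L)$, which has dimension $j(D'+1-j)$. The second inequality follows from (3), because $\rho(\pi B)\ge D'+1-j$.

(b) By the surjectivity just proved, it suffices to show $\operatorname{Sym}^2L\subset R(B)$. Choose $\nu$ with $g\nmid\theta_\nu g$. Applying $\theta_\nu$ to $\psi$ a suitable number of times gives a polynomial $g^2s=\sum_{m\in B}b_mx^m$ with $g\nmid s$.

At $z\in V(g)$ this polynomial and its first derivatives vanish. Taking second derivatives gives
$$\sum b_mz^m\tilde m^2=2s(z)\,dg(z)^2 .$$
Now apply Lemma 1. ∎

**Lemma 3.** Let $g,h$ be non-monomials with $\dim gh\ge2$.

(a) There is a 2-face $G$ of $P(gh)$ for which neither $g_G$ nor $h_G$ is a monomial.

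(b) If $g$ and $h$ have no common zero in $T$, then $g_F$ and $h_F$ have a common factor for some facet $F$ of $P(gh)$.

*Proof.* (a) Colour an edge $E$ of $P(gh)$ red if $g_E$ is not a monomial, and blue if $h_E$ is not. Every edge has at least one colour, and both colours occur. The edge graph is connected, so some vertex meets both colours. The graph of its vertex figure is connected, so some 2-face contains both colours.

(b) We may assume that $P(gh)$ is full-dimensional. On its normal projective toric variety, $g$ and $h$ are sections of the line bundles defined by $P(g)$ and $P(h)$. On the orbit $O_F$ of a face $F$, their zero sets are $V(g_F)$ and $V(h_F)$. In particular these zero sets contain no orbit.

Take $G$ as in (a). On the surface $\overline{O_G}$ the two divisors have intersection number equal to the mixed area of $P(g_G)$ and $P(h_G)$. This is positive, so they meet.

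A component of the common zero set has codimension at most 2. It misses $T$ and is not an orbit closure. Hence it is the closure of a hypersurface in $O_F$ for a facet $F$. ∎

**Proof of Theorem B.** Let $A=\operatorname{Supp}f$, and assume $L_f=M_\Bbbk$. We show $\rho(A)\ge(e+1)(D+1-e)$ by induction on $D$. The cases $D\le1$ are trivial.

The function $(j+1)(D+1-j)$ increases for $j\le D/2$. So Lemma 2(a) gives the result if either factor has dimension at most $D/2$.

Otherwise put $p=\lfloor D/2\rfloor\ge1$ and $q=\lceil D/2\rceil$. Both factors have dimension at least $p+1\ge q$. The largest value of $(e+1)(D+1-e)$ is $(p+1)(q+1)$, so suppose for a contradiction that
$$\rho(A)<(p+1)(q+1).\tag{4}$$

*Step 1. Every rational subspace $L$ of dimension $j$, with $1\le j\le q$, has $\kappa_L(A)<j(p+1)$.*

The polynomial $\bar f=\bar g\bar h$ has dimension $D-j$, and both factors have dimension at least $q-j$. Induction gives $\rho(\pi A)\ge(q-j+1)(p+1)$. The claim follows from (3) and (4).

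*Step 2. Some facet $F$ of $P(f)$ has $\rho(A\cap F)\ge q(p+1)$.*

If $D=2$, any edge will do. If $D\ge3$, Lemma 3(a) gives a facet $F$ for which neither $g_F$ nor $h_F$ is a monomial.

Suppose one of them has dimension $j\le q-1$. Lemma 2(a), applied to $f_F$, gives a subspace $L$ of dimension $j$ with $\kappa_L(A)\ge j(D-j)\ge j(p+1)$. This contradicts Step 1. So both have dimension at least $q$, and induction with $e=q-1$ proves the claim.

*Step 3. The set $A\setminus F$ has affine dimension $r\le p-1$.*

Let $\tau$ be an integral affine function that vanishes on $F$ and at no other point of $A$. The products of $\tau$ with affine functions give $r+1$ independent quadratic functions on $A$ that vanish on $A\cap F$. Hence $\rho(A)\ge\rho(A\cap F)+r+1$. Now use Step 2 and (4).

*Step 4. Contradiction.*

Let $L$ be the direction space of the affine span of $A\setminus F$. With $f=\sum c_mx^m$, put $\psi=\sum\tau(m)c_mx^m$. This is a linear combination of $f$ and some $\theta_\nu f$, so it lies in the ideal $(g,h)$.

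The support of $\psi$ is $A\setminus F$, so $\bar\psi$ is a nonzero monomial. Therefore $\bar g$ and $\bar h$ have no common zero. Neither is a monomial, since $r<\dim g,\dim h$. Also $\dim\bar f=D-r\ge q+1\ge2$. By Lemma 3(b), their initial forms along some facet of $\pi P(f)$ have a common factor.

These initial forms are the restrictions of $g_G$ and $h_G$, where $G\subset P(f)$ is the preimage of that facet. Coprime polynomials stay coprime on a general coset, because their common zero set has codimension at least 2. There are finitely many faces, so $g_G$ and $h_G$ have a common factor for some such $G$.

Thus $f_G$ has a repeated irreducible factor, and $\dim G\ge D-r-1\ge p$. Lemma 2(b) gives a rational line $L'$ with $\kappa_{L'}(A)\ge p+1$. This contradicts Step 1. ∎

## 3. A borderline case

In low dimensions we gain one more term when the support generates the lattice. The idea of using the singular locus appears in [BK], where it is credited to Speyer.

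**Proposition 4.** Suppose that $A=\operatorname{Supp}f$ affinely generates $\mathbb Z^D$ and $|f|\le2D$. Then $f$ is not a product of two factors of dimension at least 2.

*Proof.* Suppose $f=gh$ is such a product. Theorem B with $e=1,2$ gives $|f|=2D\ge3D-3$. So $D\in\{2,3\}$.

We first prove:

(∗) *No integral affine function takes exactly the values 0 and 1 on $A$.*

Suppose one does. Widths add under products, so one factor, say $g$, has width 0. This forces $D=3$ and $\dim g=2$. Write $h=h_0+h_1$ according to the two levels. The polynomials $gh_0$ and $gh_1$ have dimension 2 and six terms in total, so both are trinomials. By Theorem B, $h_0$ and $h_1$ are monomials. Then $\dim h=1$, a contradiction.

In particular, for $D=2$ no three points of $A$ are collinear. Indeed, since $A$ generates the lattice, the fourth point would be at lattice distance 1 from their line.

Next, no facet polynomial $f_F$ has a repeated irreducible factor. For $D=2$ this would require three collinear terms. For $D=3$ we have $|f_F|\le5$. A repeated factor of dimension 1 gives at least two slices with at least three terms each. One of dimension 2 gives $\rho(A\cap F)\ge5+1$, by Lemma 2(b) and (3). Both are impossible.

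By Lemma 3(b), the scheme $Z=V(g,h)\subset T$ is nonempty, and so has dimension at least $D-2$. Since $A$ generates the lattice,
$$\iota:z\mapsto[c_mz^m]_{m\in A}\tag{5}$$
is a closed embedding of $T$ into the torus of $\mathbb P^{|A|-1}$. The ideal $(g,h)$ contains $f$ and all $\theta_\nu f$. So $\iota$ embeds $Z$ in the linear space
$$\Pi=\Big\{\sum y_m=0,\ \sum y_m\,m=0\Big\},\qquad\dim\Pi=D-2 .$$

If $D=2$, then $Z$ is one reduced point. The edge polynomials of $g$ and $h$ have no common roots, so Bernstein's theorem gives $\operatorname{MV}(P(g),P(h))=1$. Minkowski's inequality says
$$\operatorname{MV}(P(g),P(h))^2\ge4\operatorname{area}P(g)\operatorname{area}P(h),$$
with equality only for homothetic polygons. So both polygons are translates of one unimodular triangle, and $P(f)$ is twice that triangle. The fourth point of $A$ then lies on an edge, a contradiction.

If $D=3$, then $\iota(Z)$ is dense in the line $\Pi$. Choose $s\in\Pi$ at which some coordinate vanishes. Each coordinate has order 0 or 1 at $s$, and both orders occur. Up to an additive constant, $m\mapsto\operatorname{ord}_s(x^m|_Z)$ therefore contradicts (∗). ∎

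## 4. Proof of Theorem A

The reduction to factorization follows [BK]. Extend the valued field so that $\operatorname{in}_w$ is defined. Then $\Gamma$ is the sum of the cycles $\Gamma_i=\operatorname{Trop}Y_i$, where the $Y_i$ are the reduced components of $\operatorname{in}_wX$, repeated according to multiplicity.

Let $T_U$ be the subtorus with tropicalization $U$. Every character vanishing on $U$ is constant on $Y_i$, so $Y_i$ lies in a coset $zT_U$ [BK, Lemma 3.1]. Let $f$ be the restriction of $\operatorname{in}_w\Phi$ to this coset. Then $|f|\le N$.

Let $Q$ be the projection of $P(\operatorname{in}_w\Phi)$ to the character space of $T_U$. It is the polytope dual to $S$ [BK, Lemma 2.1]. Each vertex of $Q$ is the image of only one exponent. Otherwise its normal cone, which has dimension $k+1$, would lie in $U\cap\Sigma$. Hence no vertex cancels, and $P(f)=Q$ for every $z$.

Now $Y_i$ is a hypersurface in the coset. So $f=gh$ with $Y_i=V(g)$, and
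$$\Gamma_i=\operatorname{Trop}V(g),\qquad S-\Gamma_i=\operatorname{Trop}V(h).$$
These cycles have ranks $\dim g$ and $\dim h$, so Theorem B proves (1).

At a unimodular vertex, $N=n+1$ and $D=k+1$. Taking $e=1$ proves (2). Taking $e=2$ proves (3) for $n\le3k-2$.

It remains to treat $n=2k+1$, that is, $N=2D$. If $|f|<2D$, then $f$ is irreducible by Theorem B. If $|f|=2D$, then $\operatorname{Supp}f$ is the image of the vertex set of a unimodular simplex under a surjection of lattices. It therefore generates the lattice, and Proposition 4 applies.

Finally, if some $\Gamma_i\ne S$ in (3), then $\Gamma_i$ or $S-\Gamma_i$ has rank exactly 1. This gives the classical summand.

**Sharpness.** Let $f=gh$ have support generating $\mathbb Z^D$. The map (5) identifies $T$ with a coset in a torus of dimension $n=|f|-1$, and identifies $V(f)$ with the intersection of that coset and $\{\sum y_m=0\}$. The tropicalization $U$ of the coset meets $\Sigma$ properly, because the exponents of $f$ are distinct. Take $X=\iota(V(g))$, so that $k=D-1$.

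The product (1) has exactly $(e+1)(D+1-e)$ terms. For it, $\Gamma$ is indecomposable of rank $e$, and $S-\Gamma$ has rank $D-e\ge e$. So part (1) is sharp. The case $e=1$ shows that part (2) fails for $n=2k+1$.

For part (3), use the following products.

| $k$ | $f=gh$ | $n$ |
|---|---|---|
| $1$ | $(1+x+y)(1-x+2y)=1+3y-x^2+xy+2y^2$ | $4$ |
| $2$ | $(1+x+y)(1+x-y+z)=1+2x+x^2-y^2+z+xz+yz$ | $6$ |
| $\ge3$ | the product (1) with $e=2$ | $3k-1$ |

In each row the support generates the lattice, and $n$ exceeds the bound by one. In each row $\Gamma$ is a proper summand of $S$, and $P(f)$ has no segment as a Minkowski summand. So both alternatives fail. ∎

**Remark 5.** In the setting of [BK], suppose $U$ meets $\Sigma$ improperly. Then two exponents have the same image, and $f$ is nonzero with at most three terms. If $\dim f=2$, it is irreducible with tropicalization $S$. Otherwise its components tropicalize to classical lines. So $\Gamma$ is a multiple of $S$ plus a sum of classical lines.

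These lines need not be summands of $S$. An example is the union of $x_0=x_1$ and $x_0=-x_1$ in $H$. In this case the second alternative of [BK] should be read as "$\Gamma$ contains a classical line", as it is in [GSW].

## 5. Proof of Theorem C

Let $\Lambda\subset H$ be the line $x_0+x_1=0$. The functions $(x,\lambda)$ identify $H\setminus\Lambda$ with $(\mathbb P^1\setminus\{0,1,\infty\})^2$. The inverse map is
$$[x_0:x_1:x_2:x_3]=[(x-1)(\lambda-1):\lambda-1:-\lambda x:x].\tag{6}$$

The summand defining $\eta$ is homogeneous of degree 1, so $\eta$ is additive. It suffices to treat an irreducible reduced curve $C$. The line $\Lambda$ has vectors $(1,1,0,0)$ and $(0,0,1,1)$, which give $\eta=0$. Assume from now on that $C\ne\Lambda$.

The cycle $\Gamma$ is obtained by collecting the valuation vectors $u$ at the punctures of the normalization of $C$. Suppose $x$ and $\lambda$ take the same value $c\in\{0,1,\infty\}$ at a puncture, with multiplicities $a$ and $b$ respectively. By (6),
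$$u=(0,0,a+b,a),\quad(a+b,b,0,0),\quad(0,a,0,b)\qquad\text{for }c=0,\ 1,\ \infty.\tag{7}$$
Conversely, vectors of these shapes with $a,b>0$ arise only in this way. This follows from $x-1=x_0/x_1$, $\lambda=-x_2/x_3$ and $x/(\lambda-1)=x_3/x_1$.

Also $\sum|u_0-u_1|=2\deg x$ and $\sum|u_2-u_3|=2\deg\lambda$. Hence
$$\eta(\Gamma)=2\deg x+\deg\lambda-\sum\varphi(a,b),\tag{8}$$
where the sum is over the punctures in (7). If $\lambda$ is constant, this equals $2\deg x>0$.

Suppose $\lambda$ is nonconstant. Passing to a finite cover multiplies the right side of (8) by the degree of the cover. So we may work on a smooth projective curve on which $\sqrt\lambda$ and $y=\sqrt{x(x-1)(x-\lambda)}$ are rational functions. Then $P=(x,y)$ is a section of the Legendre elliptic surface over that curve.

We use two standard facts.

- For a semistable elliptic surface with singular fibres $I_{n_v}$, at least one being present, Shioda's height formula [Sh, §8] reads
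$$\langle P,P\rangle=\frac16\sum n_v+2(P\cdot O)-\sum\frac{i_v(n_v-i_v)}{n_v}.$$
Here $O$ is the zero section and $P$ meets component number $i_v$. The height is nonnegative, and vanishes exactly when $P$ is torsion.
- In a minimal equation $y^2=\text{cubic}$ of type $I_n$, a section through the node meets component number $\pm\min(\operatorname{ord}y,n/2)$ [Si, §5].

In a minimal equation, the local contribution to $2(P\cdot O)$ is the pole order of the abscissa. We now compute at each singular fibre.

*A zero of $\lambda$ of order $b$.* The Legendre equation is minimal of type $I_{2b}$, with node $(0,0)$. Put $a=\max(0,\operatorname{ord}x)$. Then $i=\min(a,b)$, and the correction term is $\varphi(a,b)/2$.

*A zero of $\lambda-1$.* The substitution $(x,\lambda)\mapsto(1-x,1-\lambda)$ reduces this to the previous case.

*A pole of $\lambda$ of order $b$.* The substitution $(x,\lambda)\mapsto(x/\lambda,1/\lambda)$ gives a minimal Legendre equation of type $I_{2b}$. Let $a\ge0$ be the pole order of $x$, and put $c=\min(a,b)$. Then $i=b-c$, and the contribution to $2(P\cdot O)$ is $a-c$. The net contribution is
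$$a-c-\frac{b^2-c^2}{2b}=a-\frac b2-\frac{\varphi(a,b)}2 .$$

All other fibres are smooth, and $\sum n_v=6\deg\lambda$. Summing gives
$$\langle P,P\rangle=\deg x+\tfrac12\deg\lambda-\tfrac12\sum\varphi(a,b).$$
This is half the right side of (8), which proves the theorem. ∎

## 6. Proof of Theorem D

### The examples

Let $\ell=2m+1$ be prime. Let $C_\ell\subset H$ be the closure of the reduced locus where $x$ is the abscissa of a point of order $\ell$. The monodromy group of the Legendre family is, up to sign, the principal congruence subgroup of level 2. That subgroup surjects onto $\mathrm{SL}_2(\mathbb F_\ell)$, so $C_\ell$ is irreducible.

In characteristic 0, distinct torsion sections do not meet in the Néron model. The values $x=0,1,\infty$ belong to points of order at most 2. So $C_\ell$ has no punctures over $\lambda\notin\{0,1,\infty\}$.

Over $\mathbb C((\lambda))$ the Legendre curve is a Tate curve whose parameter $q$ has order 2. Its nonzero $\ell$-torsion points are the $\zeta q^{t/\ell}\neq1$ with $\zeta^\ell=1$. Up to sign there are $m$ of them with $t=0$, and $\ell$ for each $t=1,\dots,m$.

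For $t\ge1$, the formula $i=\min(a,b)$ of §5 gives $\operatorname{ord}x/\operatorname{ord}\lambda=2t/\ell$. For $t=0$ the point lies on the identity component, so the limit of $x$ is not $0$, $1$ or $\infty$.

The substitutions of §5 give the same description over $\lambda=1$ and $\lambda=\infty$. By (6), $\Gamma_\ell$ therefore consists of the vectors
$$(0,0,\beta+\alpha,\alpha),\qquad(\beta+\alpha,\beta,0,0),\qquad(0,\beta-\alpha,0,\beta),$$
where $(\alpha,\beta)$ runs over $(0,m)$ and the pairs $(2t,\ell)$ with $1\le t\le m$.

Put $\mu=m(m+1)$, so that $\ell^2=4\mu+1$. Then $\sum\alpha=\mu$ and $\sum\beta=2\mu$, so $d=3\mu$. Moreover
$$J:=\sum\min(\alpha\beta',\alpha'\beta)=2\ell\sum_{t,t'=1}^m\min(t,t')=\frac{\ell^2\mu}3 .$$
The three families of vectors contribute $\mu^2+J$, $4\mu^2+J$ and $J$ to the sum in (2). Hence
$$\Gamma_\ell^2=9\mu^2-5\mu^2-(4\mu+1)\mu=-\mu=-d/3 .$$

### The lower bound

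The plane $H$ is the complement of four general lines in $\mathbb P^2$, and has Euler characteristic 1. Blow up nodes of the boundary until the strict transform $\tilde C$ of the given curve avoids all nodes. Let $B$ be the reduced total boundary and $K$ the canonical class. Then $K+B$ is the pullback of a line, so $(K+B)^2=1$ and $(K+B)\cdot\tilde C=d$.

We also have $\tilde C^2=\Gamma^2$, as in [BS, §3]. Indeed, a branch with contact orders $(a,b)$ at a node has multiplicity $\min(a,b)$. Blowing up replaces $(a,b)$ by $(a-b,b)$ at one new node, or by $(a,b-a)$ at the other. This lowers both the self-intersection and the total of $\min(ab',a'b)$, over pairs of branches at a common node, by $(\sum\min(a,b))^2$. At the end that total is zero.

Let $\chi$ be minus the Euler characteristic of the normalization of $\tilde C\setminus B$. Adjunction gives
$$\chi\le(K+\tilde C)\cdot\tilde C+B\cdot\tilde C=\Gamma^2+d .$$

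We apply Sabatino's logarithmic form [Sa, Theorem 1.1(i)] of Miyaoka's inequality [Mi]. It holds for a simple normal crossing divisor $B$ on a smooth projective surface $Y$ with $K+B$ $\mathbb Q$-effective, and any irreducible curve $\tilde C\not\subset B$. It states that for all $s\in[0,1]$,
$$\frac{s^2}2\big(\tilde C^2+3(K+B)\tilde C-3\chi\big)-s\big(2(K+B)\tilde C-3\chi\big)+3\chi_{\rm top}(Y\setminus B)-(K+B)^2\ge0 .$$

The coefficient of $\chi$ is nonnegative, so we may replace $\chi$ by $\Gamma^2+d$. This gives
$$s(3-s)\Gamma^2+sd+2\ge0.$$
Taking $s=1/\sqrt d$, we obtain
$$\Gamma^2\ge-\frac d3-\frac{7d}{3(3\sqrt d-1)}\ge-\frac d3-\frac76\sqrt d .\qquad∎$$

**Example.** In $\Gamma_{11}$, replace $(0,0,13,2)$ and $(0,0,15,4)$ by their sum. The resulting fan $\Gamma$ is not planar, so [BK] does not apply. It has $d=90$, $\Gamma^2=-52$ and total weight 30. It therefore passes the adjunction test of [BS, Theorem 1.3], since $-52+90-30+2\ge0$. However,
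$$\eta(\Gamma)=\varphi(2,11)+\varphi(4,11)-\varphi(6,22)=-\tfrac2{11}.$$
By Theorem C, no positive multiple of $\Gamma$ lifts, even to a reducible curve.
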